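\documentclass[10pt]{amsart}
\usepackage[a4paper,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,enumerate,tikz-cd}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tri}{\mathcal{T}}
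\newcommand{\del}{\partial}
\newcommand{\hol}{\measuredangle}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\title[Circle-valued angle structures in higher rank]{Circle-valued angle structures and obstruction theory in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodgson, Kricker and Siejakowski matched the components of the space of circle-valued angle structures on a cusped 3-manifold with the obstructions to lifting $PSL(2,\CC)$-representations. We prove the corresponding theorem for the $PGL(n,\CC)$ gluing equations for every $n$, and more generally for every complex semisimple group of adjoint type. The boundary may have any genus, and the peripheral conditions may be imposed along any subsurface, so that closed manifolds and Dehn fillings are included. All cases follow from one structure theorem: the angle structures form a torus bundle over a compact group which is independent of the triangulation. As applications, we decide which $PGL(n,\CC)$ solutions admit a flattening, and we confirm a description, proposed by Garoufalidis and Zickert, of the middle homology of the generalised Neumann complex.
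\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}

This article is about the information carried by the arguments of a solution to a system of gluing equations. For Thurston's equations, these arguments form a \emph{circle-valued angle structure} in the sense of Luo \cite{Luo}. Hodgson, Kricker and Siejakowski \cite{HKS} discovered that, when the boundary consists of tori, the components of the space of such structures correspond to the obstructions to lifting representations from $PSL(2,\CC)$ to $SL(2,\CC)$. We extend their theorem to higher rank and to arbitrary boundary. We first set up the case of $PGL(n,\CC)$, where the equations are already in use, and then state the general result.

Let $M$ be a compact, connected, oriented 3-manifold with non-empty boundary. An \emph{ideal triangulation} $\tri$ presents $M$ as a union of $N$ oriented truncated tetrahedra, whose hexagonal faces are glued in pairs. Spheres are allowed in $\del M$, so triangulations of closed manifolds are included. We write $\kappa$ for the number of components of $\del M$ and $g$ for the sum of their genera. The letter $S$ always denotes a compact subsurface of $\del M$, possibly empty or disconnected. We let $S'$ be the closure of $\del M\setminus S$, and $b_S$ the rank of the map $H_1(S;\ZZ)\to H_1(\del M;\ZZ)$.

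Fix $n\geq2$. For a tetrahedron $\Delta$ with corners $0,1,2,3$ in positive order, let $\Delta(m)$ be the set of vectors $t=\sum t_ie_i$ with non-negative integer entries adding up to $m$. Following Garoufalidis, Goerner and Zickert \cite{GGZ}, we call the elements of $\Delta(n-2)$ \emph{subsimplices}. The elements of the sets $\Delta(n)$ other than the corners $ne_i$, taken modulo the face pairings, are the \emph{points of $\tri$}.

\begin{definition}\label{def:SAn}
A \emph{circle-valued angle structure for $PGL(n,\CC)$} assigns a number $\omega_s^{ij}\in S^1$ to every subsimplex $s$ and every unoriented edge $ij$ of every tetrahedron. Opposite edges receive the same number, and
\begin{align}
\omega_s^{01}\,\omega_s^{12}\,\omega_s^{02}&=-1\quad\text{for every subsimplex }s,\label{eq:sub}\\
\prod_{s+e_i+e_j\in p}\omega_s^{ij}&=1\quad\text{for every point $p$ of }\tri.\label{eq:glue}
\end{align}
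The product runs over all tetrahedra, subsimplices and edges for which $s+e_i+e_j$ represents $p$. The space of these structures is denoted by $\SA^n(\tri)$.
\end{definition}

For $n=2$ this is Luo's definition. An \emph{algebraic solution} of the $PGL(n,\CC)$ gluing equations consists of numbers $z_s^{ij}\in\CC\setminus\{0,1\}$, equal on opposite edges, which satisfy \eqref{eq:glue} together with $z_s^{12}=1/(1-z_s^{01})$ and $z_s^{02}=1-1/z_s^{01}$. It determines a conjugacy class of representations $\rho_z\colon\pi_1(M)\to PGL(n,\CC)$, see \cite{GGZ}, and its phases $z/|z|$ form an element of $\SA^n(\tri)$.

The peripheral conditions are modelled on the cusp equations of \cite{GGZ,GZ}. Truncating the edges of the tetrahedra as well as their vertices divides $\del M$ into hexagons and discs. Let $(ijk)$ be the vertex of this decomposition which lies near the corner $i$, near the edge $ij$ and on the face $ijk$. For $t\in\Delta(n)$ interior to a face, put $X_t=-\prod\omega_s^{ij}$, the product being over the three decompositions $t=s+e_i+e_j$ in $\Delta$. Given $1\leq r\leq n-1$ and a positive ordering $(i,j,k,l)$ of the corners of $\Delta$, we label oriented sides of the hexagons by
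\begin{equation}\label{eq:labels}
(ijl)\to(ijk)\colon\ \ \omega^{ij}_{(r-1)e_i+(n-r-1)e_j},
\qquad\quad
(ijk)\to(ikj)\colon\ \ -\prod_{t_i=r}X_t,
\end{equation}
where $t$ runs over the interior points of the face $ijk$. Reversing a side inverts its label. The product of the labels along a closed path $\gamma$ is the $r$th \emph{angle-holonomy} $\hol_\omega^r(\gamma)$. We shall see that it depends only on the homology class of $\gamma$.

\begin{definition}
The space $\SA^n_S(\tri)$ consists of those $\omega\in\SA^n(\tri)$ with $\hol^r_\omega(\gamma)=1$ for all $r$ and all closed curves $\gamma$ in $S$.
\end{definition}

The two spaces studied in \cite{HKS} are $\SA^2_\emptyset(\tri)$ and $\SA^2_{\del M}(\tri)$, for toroidal $\del M$.

\subsection{The manifolds of circle-valued angle structures in higher rank}

Our first result describes these spaces up to diffeomorphism.

\begin{theorem}\label{thm:count}
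The space $\SA^n_S(\tri)$ is a disjoint union of
\[
\bigl|\Coker\bigl(H_1(S';\ZZ_n)\to H_1(M;\ZZ_n)\bigr)\bigr|
\]
tori, each of dimension $N\binom{n+1}{3}+(n-1)(g-b_S)$.
\end{theorem}

For $S=\emptyset$ and $S=\del M$, these numbers can also be extracted from the computation by Garoufalidis and Zickert \cite{GZ} of the homology of a generalisation of Neumann's complex \cite{Neu92}, once the spaces are known to be non-empty. A count does not say which component contains a given solution, and this is the question answered by our main theorem.

\subsection{Components and lifting obstructions}

We identify $\ZZ_n$ with the centre of $SL(n,\CC)$. A representation is \emph{unipotent on $S$} if it sends every loop in $S$ to a unipotent element. A representation $\rho\colon\pi_1(M)\to PGL(n,\CC)$ with this property has an obstruction class $\Obs_S(\rho)\in H^2(M,S;\ZZ_n)$, which vanishes exactly when $\rho$ has a lift to $SL(n,\CC)$ that is unipotent on $S$. The construction is recalled in Section~\ref{sec:flags}.

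\begin{theorem}\label{thm:main}
For every $n\geq2$ and every $S\subset\del M$ there is a map $\Phi_S\colon\SA^n_S(\tri)\to H^2(M,S;\ZZ_n)$ with the following properties.
\begin{enumerate}[(i)]
\item $\Phi_S$ is constant on connected components.
\item $\Phi_S$ induces a bijection
\[
\pi_0\bigl(\SA^n_S(\tri)\bigr)\longrightarrow\Ker\bigl(H^2(M,S;\ZZ_n)\to H^2(\del M,S;\ZZ_n)\bigr).
\]
\item If $z$ is an algebraic solution and $\rho_z$ is unipotent on $S$, then $z/|z|\in\SA^n_S(\tri)$ and $\Phi_S(z/|z|)=\Obs_S(\rho_z)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{HKS}, Theorem~1.4 there, is the case in which $n=2$, the boundary consists of tori, and $S$ is $\emptyset$ or $\del M$. For general $n$, the choice $S=\del M$ gives one component for each class in $H^2(M,\del M;\ZZ_n)$. For a triangulation of a closed manifold, the components correspond to its second cohomology with $\ZZ_n$-coefficients. If $\del M$ consists of tori and $S$ is an annulus around a slope in each of them, the components correspond to the second cohomology of the Dehn filling.

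The maps in \cite{HKS} are defined by finding a $\{\pm1\}$-valued structure on every component. This method cannot reach Theorem~\ref{thm:main}: a component contains such a structure only if its class has order at most two (Lemma~\ref{lem:real}). We use a different argument, which applies to all semisimple groups.

Let $G$ be a simply connected complex semisimple group, with centre $Z$ and maximal compact torus $T$. In Section~\ref{sec:prelim} we define \emph{coordinate systems} $\PP$ for $G$ on $\tri$ and show that they always exist. Each of them gives a compact abelian group $\SA^\PP(\tri)$ of angle structures, with subgroups $\SA^\PP_S(\tri)$. For $G=SL(n,\CC)$ and the Ptolemy coordinates, these are the spaces defined above. Let $\HH(M,\del M)$ be the group of pairs $(\zeta,h)$ modulo coboundaries, where $\zeta$ is a $Z$-valued 2-cocycle on $M$ and $h$ is a $T$-valued 1-cochain on $\del M$ with $\delta h=\zeta|_{\del M}$. A representation $\rho$ into $G/Z$, together with a \emph{framing} $\xi$ by invariant flags on the boundary, has a class $\Obs(\rho,\xi)$ in this group.

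\begin{theorem}\label{thm:general}
Let $\PP$ be any coordinate system for $G$ on $\tri$.
\begin{enumerate}[(i)]
\item There is a continuous surjective homomorphism $\Psi\colon\SA^\PP(\tri)\to\HH(M,\del M)$ whose kernel is a torus.
\item For every $S$, the map $\Psi$ induces a locally constant homomorphism $\Phi_S\colon\SA^\PP_S(\tri)\to H^2(M,S;Z)$, which gives an isomorphism
\[
\pi_0\bigl(\SA^\PP_S(\tri)\bigr)\cong\Ker\bigl(H^2(M,S;Z)\to H^2(\del M,S;Z)\bigr).
\]
\item The phases of the shapes of a generic framed representation $(\rho,\xi)$ form an angle structure $\omega$ with $\Psi(\omega)=\Obs(\rho,\xi)$. If $\rho$ is unipotent on $S$, then $\omega\in\SA^\PP_S(\tri)$ and $\Phi_S(\omega)=\Obs_S(\rho)$.
\end{enumerate}
\end{theorem}

The first assertion of (iii) says that the following triangle commutes:
\[
\begin{tikzcd}[column sep=small]
&\{\text{generic framed representations}\}\arrow[swap]{dl}{z/|z|}\arrow{dr}{\Obs}&\\
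\SA^\PP(\tri)\arrow{rr}{\Psi}&&\HH(M,\del M).
\end{tikzcd}
\]

Our tools come from the theory of Ptolemy coordinates \cite{GTZ}, itself inspired by Fock and Goncharov \cite{FG}. The monomial map from Ptolemy coordinates to shapes is from \cite{GGZ}. Ptolemy coordinates are twisted by an obstruction cocycle in \cite{GTZ} and by a diagonal boundary cocycle in Zickert's paper \cite{Zic16}, and coordinates for the groups of rank two are given in \cite{Zic2}. We drop the Ptolemy relations and allow both twists at once. The proof consists in showing that every angle structure then arises from such coordinates, that the class of the twist is unique, and that every class occurs. For $n=2$ and closed manifolds, Mellit \cite{Mel} recovers edge variables from group-valued angles in a similar spirit. An analogous matching of components with $\ZZ_n$-valued obstructions, for pleated surfaces, is due to Maloni, Martone, Mazzoli and Zhang \cite{MMMZ}.

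\subsection{Applications to flattenings and to the generalised Neumann complex}

The equations defining $\SA^n_S(\tri)$ are monomial. Their exponents are the coefficients of a system of homogeneous linear equations, which we call the \emph{tangential equations for $S$}. A \emph{flattening relative to $S$} of an algebraic solution $z$ is a solution $W$ of the tangential equations with $W_s^{ij}\in\log z_s^{ij}+\pi\sqrt{-1}\,\ZZ$. For $n=2$, Neumann \cite{Neu04} proved that every solution of the edge and completeness equations has a flattening. In higher rank there is an obstruction.

\begin{corollary}\label{cor:flat}
Suppose that $\rho_z$ is unipotent on $S$. Then $z$ has a flattening relative to $S$ if and only if $\Obs_S(\rho_z)$ has order at most two. For every $n\geq3$ there are triangulations with solutions that have no flattening, even relative to $S=\emptyset$.
\end{corollary}

An integer solution of the tangential equations for $S=\emptyset$ has an additive angle-holonomy, formed with the exponents in \eqref{eq:labels}. It lies in $H^1(\del M;\ZZ^{n-1})$, which we identify with $H_1(\del M;\ZZ^{n-1})$ by Poincar\'e duality.

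\begin{corollary}\label{cor:GZ}
The angle-holonomies of the integer solutions of the tangential equations for $S=\emptyset$ form exactly the lattice
\[
\Ker\bigl(H_1(\del M;\ZZ^{n-1})\to H_1(M;\ZZ_n)\bigr),
\]
where the $r$th basis vector of $\ZZ^{n-1}$ is sent to $r\in\ZZ_n$.
\end{corollary}

The Neumann--Zagier form identifies these integer solutions with the middle cycles of the complex of \cite{GZ}, and the angle-holonomy with the adjoint of the cusp equations. It is shown in \cite[\S2.5]{GZ} that the torsion-free part of the middle homology is a subgroup of index $n^g$ in $H_1(\del M;\ZZ^{n-1})$. A remark there proposes that it is the above kernel, as Neumann \cite{Neu92} had proved for $n=2$. Corollary~\ref{cor:GZ} gives this identification.

%======================================================================
\section{Preliminaries on flags and angle structures}\label{sec:prelim}

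Let $G$ have rank $\ell$. Fix a Borel subgroup $B=T_\CC U$, where $U$ is its unipotent radical and $T_\CC$ is the complexification of $T$. We write $\Lambda$ for the character lattice of $T$, $R\subset\Lambda$ for the root lattice, $\varpi_r$ for the fundamental weights and $\alpha_r$ for the simple roots. A character is trivial on $Z$ exactly when it lies in $R$, so $\bar T:=T/Z=\Hom(R,S^1)$. We put $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group, and note that $\lambda+\lambda^*\in R$. Cochains with values in $Z$ or $T$ are written multiplicatively.

\subsection{Dual cell complexes}

For an edge, face or tetrahedron $\sigma$ of $\tri$, let $V(\sigma)$ be its set of two, three or four corners. Let $\Sigma$ be the spine dual to $\tri$; its $q$-cells correspond to the simplices $\sigma$ of dimension $3-q$. Let $Y$ be the cell structure on $\del M$ dual to the induced triangulation; its $q$-cells correspond to the pairs $(\sigma,v)$ with $\dim\sigma=3-q$ and $v\in V(\sigma)$. Forgetting $v$ gives a cellular map $\pr\colon Y\to\Sigma$ which is a homeomorphism on each open cell, and $M$ is the mapping cylinder of $\pr$.

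We orient the cells of $\Sigma$ arbitrarily and pull these orientations back to $Y$. The 1-cell dual to a face $F$ then runs from a tetrahedron $\Delta^-$ to a tetrahedron $\Delta^+$. These may coincide, in which case the signs distinguish the two occurrences of $F$.

\subsection{Coordinates on configurations of flags}

An \emph{invariant on $\sigma$} of \emph{weight} $(\lambda_v)\in\Lambda^{V(\sigma)}$ is a non-zero regular function $f$ on $(G/U)^{V(\sigma)}$ such that
\[
f\bigl((xa_vh_v)_v\bigr)=\prod_v\lambda_v(h_v)\cdot f\bigl((a_v)_v\bigr)\qquad(x\in G,\ h_v\in T_\CC).
\]
A central element acts in the same way on the left and on the right, so the weight lies in
\[
L_\sigma=\Bigl\{(\lambda_v)\in\Lambda^{V(\sigma)}:\ \sum_v\lambda_v\in R\Bigr\}.
\]
This is the character lattice of $\Gamma_\sigma=T^{V(\sigma)}/Z$, where $Z$ is embedded diagonally.

Suppose that a finite set $P_\sigma$ of invariants has been chosen on every edge, face and tetrahedron of $\tri$. We call them \emph{coordinates} and write $P$ for the disjoint union of the $P_\sigma$. A simplex $\sigma$ inherits a copy of the coordinates of each of its edges and faces. These copies are kept distinct even when the edges or faces are identified in $\tri$. Let $\Mon_\sigma$ be the free abelian group of formal monomials in the coordinates of $\sigma$, inherited ones included. Weights extend additively to monomials, and we let $K_\sigma\subset\Mon_\sigma$ be the subgroup of weight zero.

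\begin{definition}\label{def:system}
The family $\PP=(P_\sigma)$ is a \emph{coordinate system} if:
\begin{enumerate}[(i)]
\item for every edge $E$, the set $P_E$ consists of $\ell$ invariants, of weights $(\varpi_r,\varpi_r^*)$;
\item for every face $F$, corner $v\in V(F)$ and $\alpha\in R$, some element of $\Mon_F$ has weight $\alpha$ at $v$ and weight $0$ at the other corners.
\end{enumerate}
\end{definition}

Any finite collection of invariants may be added to the faces and tetrahedra without affecting these conditions.

\begin{lemma}\label{lem:weights}
Coordinate systems exist. For every coordinate system and every face or tetrahedron $\sigma$, the weight map $\Mon_\sigma\to L_\sigma$ is onto. Hence there is an exact sequence
\begin{equation}\label{eq:local}
1\to\Gamma_\sigma\to\Hom(\Mon_\sigma,S^1)\to\Hom(K_\sigma,S^1)\to1.
\end{equation}
\end{lemma}

\begin{proof}
Let $W_\lambda$ be the irreducible representation of highest weight $\lambda$. A non-zero $G$-invariant multilinear form on $\prod_vW_{\lambda_v}$, evaluated on translates of the highest weight vectors, is an invariant of weight $(\lambda_v)$. The duality between $W_{\varpi_r}$ and $W_{\varpi_r^*}$ thus provides the edge coordinates. If $w\in W_{\varpi_r}$ is a highest weight vector and $w'\neq0$ has weight $\varpi_r-\alpha_r$, then $w\wedge w'$ is a highest weight vector of weight $2\varpi_r-\alpha_r$. So there is an invariant of weight $(\varpi_r,\varpi_r,2\varpi_r^*-\alpha_r^*)$. Dividing it by the edge coordinates of weights $(\varpi_r,0,\varpi_r^*)$ and $(0,\varpi_r,\varpi_r^*)$ leaves the weight $(0,0,-\alpha_r^*)$. Taking these invariants for every $r$ and every corner gives (ii).

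For surjectivity, fix a corner $v_0$ of $\sigma$. Subtracting weights of monomials on the edges at $v_0$, we can make a given element of $L_\sigma$ vanish at all other corners. What remains at $v_0$ lies in $R$, and (ii) applies. The sequence \eqref{eq:local} follows by Pontryagin duality.
\end{proof}

\subsection{Angle structures for a semisimple group}

Consider a family $\omega$ of characters $\omega_\Delta\colon K_\Delta\to S^1$, one for each tetrahedron. It satisfies the \emph{face equations} if $\omega_{\Delta^-}$ and $\omega_{\Delta^+}$ agree on $K_F$ for every face $F$.

Assume that this holds. Let $\gamma$ be a closed edge path in $Y$ through the 1-cells $(F_j,v_j)$, $j\in\ZZ_m$, and let $\Delta_j$ be the tetrahedron visited between $F_j$ and $F_{j+1}$. Given $\alpha\in R$, choose $u_j\in\Mon_{F_j}$ of weight $\alpha$ at $v_j$ and $0$ elsewhere. Then $u_j/u_{j+1}\in K_{\Delta_j}$, and we set
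\begin{equation}\label{eq:hol}
\hol_\omega(\gamma)(\alpha)=\prod_j\omega_{\Delta_j}(u_j/u_{j+1}).
\end{equation}
By the face equations, this is independent of the $u_j$. It is therefore multiplicative in $\alpha$, and defines the \emph{angle-holonomy} $\hol_\omega(\gamma)\in\bar T$. The \emph{edge equations} require that $\hol_\omega(\gamma)=1$ for the boundary $\gamma$ of every 2-cell of $Y$.

\begin{definition}
The group $\SA^\PP(\tri)$ of \emph{circle-valued angle structures} consists of the families $\omega$ satisfying the face and edge equations. Each of them has a class $\hol_\omega\in H^1(\del M;\bar T)$, and $\SA^\PP_S(\tri)$ is the subgroup on which this class restricts trivially to $S$.
\end{definition}

These groups are closed subgroups of a torus, and so they are compact abelian Lie groups.

%======================================================================
\section{Spaces of angle structures: obstruction maps and components}\label{sec:components}

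Here we prove parts (i) and (ii) of Theorem~\ref{thm:general}. Section~\ref{sec:H} collects the properties of the group $\HH$ and gives a small cochain model for it. In Section~\ref{sec:potentials} we attach a cocycle in this model to every angle structure. The maps $\Psi$ and $\Phi_S$ are defined in Section~\ref{sec:maps}, and their kernels and images are found in Section~\ref{sec:proof}.

\subsection{A relative cohomology group with two coefficient groups}\label{sec:H}

Let $\HH(M,S)$ be the second cohomology of the mapping cone
\[
C^q(M;Z)\times C^{q-1}(S;T),\qquad(\zeta,h)\mapsto\bigl(\delta\zeta,\ \zeta|_S\,(\delta h)^{-1}\bigr).
\]
Either singular or cellular cochains may be used.

\begin{lemma}
There are exact sequences
\begin{gather}
H^1(M;Z)\to H^1(S;T)\to\HH(M,S)\to H^2(M;Z),\label{eq:seq1}\\
1\to H^2(M,S;Z)\to\HH(M,S)\to H^1(S;\bar T),\label{eq:seq2}\\
H^1(\del M,S;T)\to\HH(M,\del M)\to\HH(M,S)\to H^2(\del M,S;T).\label{eq:seq3}
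\end{gather}
On the subgroup $H^2(M,S;Z)$, the last map of \eqref{eq:seq3} is restriction to $\del M$ followed by the inclusion $Z\subset T$.
\end{lemma}

\begin{proof}
The first sequence comes from the subcomplex $C^{*-1}(S;T)$. The second comes from the subcomplex $C^*(M;Z)\times C^{*-1}(S;Z)$, which computes $H^*(M,S;Z)$. The connecting map $H^0(S;\bar T)\to H^2(M,S;Z)$ is trivial, because its source is divisible and its target is finite. The third comes from the restriction map between the cones for $\del M$ and for $S$, which is onto with kernel $C^{*-1}(\del M,S;T)$. A relative cocycle $\zeta$ is represented in the cone for $S$ by $(\zeta,1)$. In the cone for $\del M$ this pair has coboundary $(1,\zeta|_{\del M})$, which proves the last assertion.
\end{proof}

Since $M$ is the mapping cylinder of $\pr$, we may compute $\HH(M,\del M)$ from the cone of $\pr^*\colon C^*(\Sigma;Z)\to C^*(Y;T)$. This map is injective, with cokernel
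\[
D^q=C^q(Y;T)/\pr^*C^q(\Sigma;Z)=\prod_{\dim\sigma=3-q}\Gamma_\sigma\qquad(q=0,1,2).
\]
Therefore $(\zeta,h)\mapsto h$ induces an isomorphism
\begin{equation}\label{eq:model}
\HH(M,\del M)\cong H^1(D).
\end{equation}
We use it to regard $\HH(M,\del M)$ as a compact Lie group. By \eqref{eq:seq1}, its identity component is the quotient of the torus $H^1(\del M;T)$ by the image of $H^1(M;Z)$.

\subsection{Potentials and transition cochains}\label{sec:potentials}

Let $\omega$ satisfy the face equations. A \emph{potential} for $\omega$ is a family of characters $c_\Delta\colon\Mon_\Delta\to S^1$ extending the $\omega_\Delta$. By \eqref{eq:local} for tetrahedra, potentials exist and form a single free orbit of $D^0$. By \eqref{eq:local} for faces, there is a unique $h_F\in\Gamma_F$ with
\begin{equation}\label{eq:transition}
c_{\Delta^+}=h_F\cdot c_{\Delta^-}\quad\text{on }\Mon_F.
\end{equation}
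We call $h=(h_F)\in D^1$ the \emph{transition cochain} of $c$. Replacing $c$ by $\eta\cdot c$, where $\eta\in D^0$, replaces $h$ by $h\,\delta\eta$.

\begin{lemma}\label{lem:cocycle}
Let $\tilde h\in C^1(Y;T)$ be a lift of $h$. Then $\hol_\omega(\gamma)$ is the image of $\tilde h(\gamma)$ in $\bar T$ for every closed edge path $\gamma$ in $Y$. Moreover, $\omega$ satisfies the edge equations if and only if $h$ is a cocycle in $D$.
\end{lemma}

\begin{proof}
Regrouping the factors of \eqref{eq:hol} and using \eqref{eq:transition}, we get
\[
\hol_\omega(\gamma)(\alpha)=\prod_j\frac{c_{\Delta_j}(u_j)}{c_{\Delta_{j-1}}(u_j)}=\alpha\bigl(\tilde h(\gamma)\bigr).
\]
Now let $E$ be an edge, and let $h_0,h_1\in T$ be the values of $\delta\tilde h$ on the 2-cells at its two ends. By the formula just proved, the edge equations at $E$ say that $h_0,h_1\in Z$. The cocycle condition at $E$ says that $h_0=h_1\in Z$. To compare the two, follow a coordinate of $E$ once around $E$, applying \eqref{eq:transition} at each face. Its value returns to itself, so $\varpi_r(h_0)\varpi_r^*(h_1)=1$ for all $r$. If $h_1\in Z$, then $\varpi_r^*(h_1)=\varpi_r(h_1)^{-1}$, and hence $h_0=h_1$.
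\end{proof}

\subsection{The obstruction maps}\label{sec:maps}

For $\omega\in\SA^\PP(\tri)$, we use \eqref{eq:model} to define
\[
\Psi(\omega)=[h]\in\HH(M,\del M),
\]
where $h$ is the transition cochain of any potential. The potentials of angle structures form a compact group which maps onto $\SA^\PP(\tri)$, and $c\mapsto h$ is a continuous homomorphism on this group. Hence $\Psi$ is a continuous homomorphism.

Let $\Psi_S(\omega)$ be the image of $\Psi(\omega)$ in $\HH(M,S)$. By Lemma~\ref{lem:cocycle}, it maps to $\hol_\omega|_S$ in $H^1(S;\bar T)$. So \eqref{eq:seq2} shows that
\begin{equation}\label{eq:preimage}
\SA^\PP_S(\tri)=\Psi_S^{-1}\bigl(H^2(M,S;Z)\bigr).
\end{equation}
We define $\Phi_S\colon\SA_S^\PP(\tri)\to H^2(M,S;Z)$ to be the restriction of $\Psi_S$.

\subsection{Proof of parts (i) and (ii) of Theorem~\ref{thm:general}}\label{sec:proof}

These parts are contained in the first three of the following lemmas. The fourth records the dimensions.

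\begin{lemma}\label{lem:onto}
The map $\Psi$ is surjective.
\end{lemma}

\begin{lemma}\label{lem:kernel}
The kernel of $\Psi$ is a torus of dimension $|P|-\ell\kappa$.
\end{lemma}

\begin{lemma}\label{lem:Phi}
The kernel of $\Phi_S$ is the identity component of $\SA^\PP_S(\tri)$. Its image is the kernel of $H^2(M,S;Z)\to H^2(\del M,S;Z)$.
\end{lemma}

\begin{lemma}\label{lem:dim}
The dimension of $\SA^\PP_S(\tri)$ is $|P|+\ell(2g-\kappa-b_S)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:onto}]
Given a cocycle $h\in D^1$, we solve \eqref{eq:transition} for $c$. The unknowns are the values of $c$ on the copies of the coordinates in the tetrahedra, and the equations for different elements of $P$ are independent of one another.

A coordinate in $P_\Delta$ has one copy and is subject to no equation. A coordinate in $P_F$ has two copies, related by one equation. The copies of a coordinate in $P_E$ correspond to the vertices of the polygon dual to $E$, with one equation for each side. This cyclic system is solvable provided that the weight of the coordinate, as a character of $\Gamma_E$, is trivial on $(\delta h)_E$. This is so because $\delta h=1$.

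The restrictions $\omega_\Delta=c_\Delta|_{K_\Delta}$ satisfy the face equations by \eqref{eq:transition}, and the edge equations by Lemma~\ref{lem:cocycle}. By construction, $\Psi(\omega)=[h]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The class $\Psi(\omega)$ is trivial exactly when $\omega$ has a potential with $h=1$. Such a potential takes the same value on all copies of each coordinate, so it is an arbitrary element of $(S^1)^P$. Hence $\Ker\Psi$ is a quotient of this torus. The potentials of the trivial angle structure are the $\eta\cdot1$ with $\eta\in D^0$, and these have $h=\delta\eta$. We obtain an exact sequence
\begin{equation}\label{eq:four}
1\to H^0(D)\to(S^1)^P\to\SA^\PP(\tri)\xrightarrow{\Psi}H^1(D)\to1.
\end{equation}
By the long exact sequence defining the cohomology of $D$, the group $H^0(D)$ contains $H^0(Y;T)/Z=T^\kappa/Z$ with finite index. This gives the dimension.
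\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
The groups $H_q(\del M,S;\ZZ)\cong H^{2-q}(S';\ZZ)$ are free, because $S'$ is an orientable surface. By the universal coefficient theorem, $H^1(\del M,S;T)$ is divisible and the map $H^2(\del M,S;Z)\to H^2(\del M,S;T)$ is injective.

Since $\Psi$ is onto, \eqref{eq:preimage} and \eqref{eq:seq3} show that the image of $\Phi_S$ consists of the classes in $H^2(M,S;Z)$ which vanish in $H^2(\del M,S;T)$. By injectivity, these are the classes which vanish in $H^2(\del M,S;Z)$.

By \eqref{eq:seq3} again, $\Ker\Phi_S$ is an extension of a quotient of $H^1(\del M,S;T)$ by the torus $\Ker\Psi$. It is therefore divisible, and so maps trivially to the finite group $\pi_0(\SA_S^\PP(\tri))$. Conversely, the identity component is divisible, and so maps trivially to the finite group $H^2(M,S;Z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
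The group $\HH(M,\del M)$ has dimension $2g\ell$, so $\SA^\PP(\tri)$ has dimension $|P|+\ell(2g-\kappa)$. The angle-holonomy maps this group onto $H^1(\del M;\bar T)$, because both $\Psi$ and $H^1(\del M;T)\to H^1(\del M;\bar T)$ are onto. The image of $H^1(\del M;\bar T)$ in $H^1(S;\bar T)$ has dimension $\ell b_S$.
\end{proof}

%======================================================================
\section{Obstruction cocycles from configurations of flags}\label{sec:flags}

We now prove part (iii) of Theorem~\ref{thm:general}. We also show that, for a suitable $\PP$, the face and edge equations are a complete set of gluing equations for $G/Z$.

\subsection{Obstruction classes via edge labellings}

A \emph{framed representation} $(\rho,\xi)$ is a flat $G/Z$-bundle on $M$, with holonomy $\rho$, together with a flat section $\xi$ over $\del M$ of the associated bundle of flag varieties $G/B$. Choose a cell structure on $(M,\del M)$. Trivialise the fibres over the vertices, in such a way that $\xi$ becomes the standard flag at the boundary vertices. Parallel transport then labels the oriented 1-cells by elements of $G/Z$, with labels in $B/Z$ on $\del M$.

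Lift every label to $G$. The products around the 2-cells form a $Z$-valued cocycle $\zeta$. The homomorphism $B\to T_\CC\to T$, whose second step takes the unitary part, is the identity on $Z$. It therefore turns the boundary labels into a cochain $h$ with $\delta h=\zeta|_{\del M}$. We set
\[
\Obs(\rho,\xi)=[\zeta,h]\in\HH(M,\del M).
\]
Other lifts and trivialisations change $(\zeta,h)$ by a coboundary. The construction commutes with cellular maps, so the class does not depend on the cell structure.

Suppose that $\rho$ is unipotent on $S$, and take $S$ to be a subcomplex. The diagonal part of the holonomy along $S$ is trivial. Hence the trivialisations may be chosen so that the labels on $S$ lie in the image of $U$, and we lift these labels to $U$. Then $\zeta$ is trivial on $S$, and its relative class is the usual obstruction $\Obs_S(\rho)\in H^2(M,S;Z)$; compare \cite{GTZ} and \cite[\S4.1]{HKS}. Since also $h|_S=1$, we conclude that
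\begin{equation}\label{eq:restrict}
\Obs(\rho,\xi)\ \text{ maps to }\ \Obs_S(\rho)\in H^2(M,S;Z)\subset\HH(M,S).
\end{equation}

\subsection{From flags to potentials}

Trivialise the flat bundle over each truncated tetrahedron $\Delta$. The framing gives four flags, which we write as $x_{\Delta,v}B$ with $x_{\Delta,v}\in G$. Put $a_\Delta=(x_{\Delta,v}U)_v$. We call the quadruple of flags \emph{generic} if no coordinate of $\Delta$, inherited or not, vanishes at $a_\Delta$. In that case, evaluation at $a_\Delta$ is a character $z_\Delta\colon K_\Delta\to\CC^*$. It depends only on the $G$-orbit of the four flags, and we call it their \emph{shape}. The framed representation is \emph{generic} if all of its quadruples are.

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
Put $\omega=z/|z|$. For each face $F$, let $\tau_F\in G$ lift the transition between the trivialisations over $\Delta^+$ and $\Delta^-$. The framing is flat, so
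\[
b_{F,v}=x_{\Delta^-,v}^{-1}\,\tau_F\,x_{\Delta^+,v}\in B\qquad(v\in V(F)).
\]
Give $M$ the cell structure of the mapping cylinder of $\pr$. Label the 1-cells of $\Sigma$ by $\tau_F$, those of $Y$ by $b_{F,v}$, and the segment from $\Delta$ to $(\Delta,v)$ by $x_{\Delta,v}$. This is a lifted labelling of the kind considered above, and the product around each vertical square is $1$. Thus, in the model \eqref{eq:model}, the class $\Obs(\rho,\xi)$ is represented by the cochain $h$ whose value $h_{F,v}$ is the unitary part of the diagonal part $d_{F,v}\in T_\CC$ of $b_{F,v}$.

On the other hand, $\tau_F\,a_{\Delta^+,v}=a_{\Delta^-,v}\,d_{F,v}$. For $f\in\Mon_F$ of weight $(\lambda_v)$, this gives
\begin{equation}\label{eq:complex}
f(a_{\Delta^+})=\prod_v\lambda_v(d_{F,v})\cdot f(a_{\Delta^-}).
\end{equation}
Taking phases, we see that $\omega$ satisfies the face equations, and that $c_\Delta(f)=f(a_\Delta)/|f(a_\Delta)|$ is a potential with the same transition cochain $h$. As $h$ is a cocycle in $D$, Lemma~\ref{lem:cocycle} shows that $\omega$ is an angle structure, and $\Psi(\omega)=\Obs(\rho,\xi)$. The assertion about $S$ follows from \eqref{eq:restrict} and \eqref{eq:preimage}.
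\end{proof}

\begin{remark}\label{rem:complex}
The sequence \eqref{eq:local} and Lemma~\ref{lem:cocycle} hold, with the same proofs, when $S^1$ and $T$ are replaced by $\CC^*$ and $T_\CC$. By \eqref{eq:complex}, the shapes $z$ themselves satisfy the face and edge equations, and their holonomy \eqref{eq:hol} is the diagonal part of $\rho|_{\del M}$. It is trivial along $S$ when $\rho$ is unipotent on $S$.
\end{remark}

\subsection{From shapes to representations}

The next result is not needed for the theorems of the introduction. It shows that, for general $G$, part (iii) can also be read as a statement about solutions of gluing equations.

\begin{proposition}
Every coordinate system can be enlarged so that the following holds. If a generic quadruple of flags is given in each tetrahedron, and their shapes satisfy the face and edge equations over $\CC^*$, then these are the shapes of a framed representation.
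\end{proposition}

\begin{proof}
By the Bruhat decomposition, the edge coordinates of a pair in $(G/U)^2$ are all non-zero exactly when the two flags are opposite. Such pairs form a $G$-variety isomorphic to $G\times T_\CC$; in particular $G$ acts freely on them. The triples whose first two members are opposite therefore have the quasi-affine quotient $T_\CC\times G/U$. Choose finitely many regular functions separating the points of this quotient. After multiplication by a monomial in the edge coordinates, they extend to $(G/U)^3$. Add the homogeneous components of the extensions to every $P_F$. Two triples on which all coordinates of $F$ take the same non-zero values now lie in the same $G$-orbit.

Lift the given quadruples to $a_\Delta\in(G/U)^4$. Evaluation at $a_\Delta$ is a complex potential. By Remark~\ref{rem:complex}, its transition cochain lifts to $d\in C^1(Y;T_\CC)$ with $\delta d=\pr^*\zeta$ for some $\zeta\in C^2(\Sigma;Z)$. By the previous paragraph, there are $\tau_F\in G$ with $\tau_Fa_{\Delta^+,v}=a_{\Delta^-,v}d_{F,v}$ for $v\in V(F)$. Their product around an edge $E$ acts on the pair at the ends of $E$ as $\zeta(E)$ does, and so equals $\zeta(E)$. The $\tau_F$ thus define a flat $G/Z$-bundle, framed by the given flags.
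\end{proof}

%======================================================================
\section{\texorpdfstring{Angle structures for the $PGL(n,\CC)$ gluing equations}{Angle structures for the PGL(n,C) gluing equations}}\label{sec:PGL}

In this section $G=SL(n,\CC)$ and $B$ is the group of upper triangular matrices. We show that Definition~\ref{def:SAn} is a special case of the general theory, and deduce the remaining results of the introduction.

\subsection{Ptolemy coordinates and signs}

Name the corners of a tetrahedron $0,1,2,3$ in any positive order. For $t\in\Delta(n)$, let $[t]=[t_0,t_1,t_2,t_3]$ be the function which sends $(x_iU)_i$ to the determinant of the first $t_0$ columns of $x_0$, followed by the first $t_1$ columns of $x_1$, and so on. These are the Ptolemy coordinates of \cite{GTZ}. The weight of $[t]$ is $(\varpi_{t_i})_i$, where $\varpi_0=\varpi_n=0$, and $[ne_i]=1$. Exchanging two adjacent blocks of columns, of sizes $a$ and $b$, multiplies the determinant by $(-1)^{ab}$.

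Order the corners of each edge, face and tetrahedron $\sigma$ arbitrarily, and let $P_\sigma$ consist of the determinants, in that order, belonging to the interior points of $\sigma$. Then $P$ is the set of points of $\tri$, and every $[t]$ with $t\neq ne_i$ is a coordinate up to a definite sign. The identities below are identities of formal monomials with signs. We extend characters to these by $-1\mapsto-1$.

Fix a subsimplex $s$, and abbreviate $[s+e_i+e_j]$ to $[ij]$. Set
\begin{equation}\label{eq:shapes}
\sz_s^{01}=\sz_s^{23}=\frac{[03][12]}{[02][13]},\qquad
\sz_s^{12}=\sz_s^{03}=\frac{[02][13]}{[01][23]},\qquad
\sz_s^{02}=\sz_s^{13}=-\frac{[01][23]}{[03][12]}.
\end{equation}
These have weight zero and product $-1$. They do not depend on the positive order. Indeed, let $\langle ij\rangle=-\langle ji\rangle$ be the determinant of the $n-2$ columns prescribed by $s$, followed by the next column of $x_i$ and the next column of $x_j$. For $i<j$ we have $\langle ij\rangle=\epsilon_i\epsilon_j[ij]$, where $\epsilon_i=(-1)^{s_{i+1}+\dots+s_3}$. Hence
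\[
\sz_s^{ij}=\frac{\langle il\rangle\langle jk\rangle}{\langle ik\rangle\langle jl\rangle}
\]
for every positive ordering $(i,j,k,l)$, and this expression is unchanged when the $n-2$ columns are reordered.

We use one result from the literature. By \cite[Theorem~1.3]{GGZ}, every algebraic solution $z$ is obtained by evaluating \eqref{eq:shapes} on the flags of a generic framed representation (a generic decoration, in the language of that paper), and the underlying representation is $\rho_z$.

We need three more identities. Write $[a,b,c]$ for $[a,b,c,0]$. If $t=(a,b,c,0)$ is interior to the face $012$, then the brackets with $t_3=1$ cancel from the product of the three shapes at $t$, and
\begin{equation}\label{eq:X}
\sX_t:=-\prod_{s+e_i+e_j=t}\sz_s^{ij}
=\frac{[a-1,b,c+1]\,[a+1,b-1,c]\,[a,b+1,c-1]}{[a+1,b,c-1]\,[a-1,b+1,c]\,[a,b-1,c+1]}.
\end{equation}
In the tetrahedron on the other side of the face, a positive order begins with $1,0,2$. This exchanges the numerator and the denominator. No sign appears, since each bracket in the numerator has the same entries modulo $2$ as the one below it. So the two monomials $\sX_t$ at a face point are inverse to each other.

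Next, let $1\leq r\leq n-1$ and $m=n-r-1$. For $b,c\geq0$ with $b+c=m$, put
\[
\su_{r,b,c}=\frac{[r,b,c+1]\,[r,b+1,c]}{[r-1,b+1,c+1]\,[r+1,b,c]}.
\]
Its weight is $2\varpi_r-\varpi_{r-1}-\varpi_{r+1}=\alpha_r$ at the corner $0$, and zero elsewhere. As $\varpi_r^*=\varpi_{n-r}$, it follows that the $P_\sigma$ form a coordinate system $\PP$. For any three corners, let $\su_r(ijk)$ be $\su_{r,m,0}$ formed with the blocks in the order $i,j,k$. The sign rule gives $\su_r(021)=(-1)^{m}(-1)^{m+1}\su_{r,0,m}=-\su_{r,0,m}$. Substitution in \eqref{eq:X} gives $\sX_{(r,b,c,0)}=\su_{r,b,c-1}/\su_{r,b-1,c}$. From this and \eqref{eq:shapes} we obtain
\begin{equation}\label{eq:u}
\frac{\su_r(013)}{\su_r(012)}=\sz^{01}_{(r-1,m,0,0)},\qquad
\frac{\su_r(012)}{\su_r(021)}=-\prod_{\substack{b+c=n-r\\ b,c\geq1}}\sX_{(r,b,c,0)}.
\end{equation}

\subsection{Comparison of the two definitions}

\begin{lemma}\label{lem:koszul}
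\begin{enumerate}[(i)]
\item Up to sign, the $\sz_s^{ij}$ generate $K_\Delta$. The formula $\omega_s^{ij}=\omega_\Delta(\sz_s^{ij})$ is a bijection from $\Hom(K_\Delta,S^1)$ to the set of assignments on $\Delta$ which satisfy \eqref{eq:sub}, and satisfy \eqref{eq:glue} at the interior points of $\Delta$.
\item Up to sign, the $\sX_t$ for $t$ interior to a face $F$ generate $K_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_m$ be the group of homogeneous polynomials of degree $m$ in $\ZZ[y_0,\dots,y_3]$, with $A_m=0$ for $m<0$. Encode a monomial $\prod[t]^{k_t}$, where $t\neq ne_i$, by $\sum k_ty^t\in A_n$. Then $\sz_s^{01}$, $\sz_s^{12}$ and $-\sz_s^{02}$ become $y^sq$, $y^sq'$ and $-y^s(q+q')$, where
\[
q=(y_0-y_1)(y_3-y_2),\qquad q'=(y_0-y_3)(y_2-y_1).
\]
These two polynomials are coprime over $\ZZ$ and modulo every prime. By unique factorisation, the sequence
\[
0\to A_{n-4}\xrightarrow{\ f\mapsto(-q'f,\,qf)\ }A_{n-2}\oplus A_{n-2}\xrightarrow{\ (f,f')\mapsto qf+q'f'\ }A_n
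\]
is exact, and stays exact modulo every prime. The last map thus has the same rank
\[
2\tbinom{n+1}{3}-\tbinom{n-1}{3}=\tbinom{n+3}{3}-4n
\]
over every prime field, so its image is a direct summand of $A_n$. This image lies in $K_\Delta$, whose rank is $\binom{n+3}{3}-4-4(n-1)$ by Lemma~\ref{lem:weights}. The ranks agree, and so the image equals $K_\Delta$.

An assignment satisfying \eqref{eq:sub} is determined by the arbitrary values $\omega_s^{01}$ and $\omega_s^{12}$, that is, by a character of $A_{n-2}\oplus A_{n-2}$. This character descends to $K_\Delta$ exactly when it is trivial on $(-q'y^u,qy^u)$ for all $u\in\Delta(n-4)$. Now eliminate $\omega^{02}$ from equation \eqref{eq:glue} at the interior point $u+(1,1,1,1)$. The two minus signs cancel, and the exponents that remain are
\[
y^u\bigl(y_0y_1+y_2y_3-y_0y_2-y_1y_3,\ \ y_0y_3+y_1y_2-y_0y_2-y_1y_3\bigr)=(-q'y^u,qy^u).
\]
This proves (i).

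For (ii), the monomial \eqref{eq:X} is encoded by
\[
y_0^{a-1}y_1^{b-1}y_2^{c-1}(y_0-y_1)(y_1-y_2)(y_2-y_0).
\]
These polynomials are linearly independent modulo every prime, so they span a direct summand of rank $\binom{n-1}{2}$. By Lemma~\ref{lem:weights}, the rank of $K_F$ is $\binom{n+2}{2}-3-3(n-1)$, which is the same number.
\end{proof}

\begin{proposition}\label{prop:dictionary}
The formula $\omega_s^{ij}=\omega_\Delta(\sz_s^{ij})$ defines a diffeomorphism $\SA^\PP(\tri)\to\SA^n(\tri)$, under which $\hol_\omega(\gamma)(\alpha_r)=\hol^r_\omega(\gamma)$. In particular, it carries $\SA_S^\PP(\tri)$ onto $\SA_S^n(\tri)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:koszul}(i) accounts for \eqref{eq:sub} and for \eqref{eq:glue} at interior points. At a face point, \eqref{eq:glue} says that the values $X_t$ from the two sides have product $1$. The two monomials $\sX_t$ are mutually inverse, so this means that $\omega_{\Delta^-}$ and $\omega_{\Delta^+}$ agree on $\sX_t$. By Lemma~\ref{lem:koszul}(ii), these conditions are the face equations.

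By \eqref{eq:u}, the label \eqref{eq:labels} of a side of a hexagon is the value of $\omega_\Delta$ on the ratio of $\su_r$ at its initial vertex to $\su_r$ at its final vertex. The product of the labels along a closed path is therefore the expression \eqref{eq:hol} for $\alpha=\alpha_r$. The signs of the $\su_r$ do not matter, since each occurs once in a numerator and once in a denominator.

Finally, take the loop around the end $i$ of an edge $ij$. Up to inversion, the product of its labels is the left side of \eqref{eq:glue} at the point $re_i+(n-r)e_j$. So the equations \eqref{eq:glue} at edge points are the edge equations.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:count} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} and Proposition~\ref{prop:dictionary}. For part (iii), note that $z$ comes from a generic framed representation with holonomy $\rho_z$, and that $z/|z|$ corresponds under Proposition~\ref{prop:dictionary} to the phases of its shapes.
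\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The components of a compact abelian Lie group are tori. By the sequence of the triple $(M,\del M,S)$, the kernel in Theorem~\ref{thm:main} is the image of $H^2(M,\del M;\ZZ_n)\to H^2(M,S;\ZZ_n)$. Poincar\'e--Lefschetz duality turns this map into $H_1(M;\ZZ_n)\to H_1(M,S';\ZZ_n)$, whose image is the stated cokernel.

The triangulation has $2N$ faces. Since $\chi(\Sigma)=\chi(\del M)/2=\kappa-g$, it has $N+\kappa-g$ edges. Hence
\[
|P|=(n-1)(N+\kappa-g)+2N\tbinom{n-1}{2}+N\tbinom{n-1}{3}=N\tbinom{n+1}{3}+(n-1)(\kappa-g),
\]
and Lemma~\ref{lem:dim} with $\ell=n-1$ gives the dimension.
\end{proof}

\subsection{Flattenings and integer solutions}

\begin{lemma}\label{lem:real}
The component of $\omega$ in $\SA^n_S(\tri)$ contains a $\{\pm1\}$-valued structure if and only if $\Phi_S(\omega)$ has order at most two.
\end{lemma}

\begin{proof}
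By Lemma~\ref{lem:koszul}(i), the $\{\pm1\}$-valued structures are the elements of order at most two in the group $\SA^\PP_S(\tri)$. This gives one implication. Conversely, if $\Phi_S(\omega)$ has order at most two, then $\omega^2$ lies in the identity component. This is a torus, so it contains an element $\theta$ with $\theta^2=\omega^2$. Then $\omega\theta^{-1}$ lies in the component of $\omega$ and has order at most two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $\mathfrak s$ be the space of real solutions of the tangential equations for $S$. The component of $\omega=z/|z|$ is $\omega\exp(\sqrt{-1}\,\mathfrak s)$. By Remark~\ref{rem:complex} and \eqref{eq:u}, $z$ satisfies all the monomial equations defining $\SA^n_S(\tri)$, so $\log|z|\in\mathfrak s$. A flattening is therefore the same as an element $w\in\mathfrak s$, its imaginary part, for which $\omega\exp(-\sqrt{-1}\,w)$ is $\{\pm1\}$-valued. Lemma~\ref{lem:real} and Theorem~\ref{thm:main}(iii) now give the criterion.

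For the last assertion, take a simplicial triangulation of the 3-torus. Let $\rho$ send the three generators to the classes of a cyclic permutation matrix, of $\operatorname{diag}(1,\epsilon,\dots,\epsilon^{n-1})$, and of the identity, where $\epsilon$ is a primitive $n$th root of unity. Lifts of the first two have commutator $\epsilon^{\pm1}$. So $\Obs_\emptyset(\rho)$ has order $n$, as is seen by evaluating it on a 2-torus. The flags at the vertices can be chosen freely, and every tetrahedron has four distinct vertices. A general choice of flags is thus a generic framing, and its shapes form a solution without a flattening.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GZ}]
The integer solutions form the fundamental group of the identity component of $\SA^\PP(\tri)$. The additive angle-holonomy is the map on fundamental groups induced by
\[
\SA^\PP(\tri)\xrightarrow{\Psi}\HH(M,\del M)\to H^1(\del M;\bar T),
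\]
where the simple roots identify $\pi_1(\bar T)$ with $\ZZ^{n-1}$. Since $\Psi$ is a fibre bundle with connected fibre, it is onto on fundamental groups.

Let $I$ be the image of $H^1(M;Z)$ in $H^1(\del M;Z)$. On identity components, the second map is the covering
\[
H^1(\del M;T)/I\to H^1(\del M;T)/H^1(\del M;Z).
\]
A loop, that is, an element of $H^1(\del M;\pi_1(\bar T))$, lifts to this covering exactly when its reduction under $\pi_1(\bar T)\to Z$ lies in $I$. The $r$th basis vector of $\pi_1(\bar T)$ reduces to the scalar matrix $\exp(-2\pi\sqrt{-1}\,r/n)$. Finally, Poincar\'e duality carries $I$ to the image of $H_2(M,\del M;Z)\to H_1(\del M;Z)$, which is the kernel of $H_1(\del M;Z)\to H_1(M;Z)$.
\end{proof}

%======================================================================
\section{Example: the figure-eight sister in higher rank}

We return to the manifold $M=m003$ of the SnapPy census \cite{SnapPy}, which is treated for $n=2$ in \cite[\S5]{HKS}. Here $H_1(M;\ZZ)=\ZZ\oplus\ZZ_5$, and the quotient by the peripheral classes is $\ZZ_5$. For the triangulation $\tri$ with two tetrahedra, Theorem~\ref{thm:count} gives the following values.
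\[
\begin{array}{c|c|c}
&\text{components}&\text{dimension}\\ \hline
\rule{0pt}{2.8ex}\SA^n(\tri)&\gcd(n,5)&2\binom{n+1}{3}+(n-1)\\[1mm]
\SA^n_{\del M}(\tri)&n\gcd(n,5)&2\binom{n+1}{3}-(n-1)
\end{array}
\]
For $n=2$ we recover the 3-torus and the two circles found in \cite{HKS}. The torsion of $H_1(M;\ZZ)$ is first seen at $n=5$. We finish by exhibiting a monomial which separates the five components of $\SA^5(\tri)$.

Label the corners of both tetrahedra by $1,2,3,4\in\ZZ_5$. Each face has the form $\{a-d,a,a+d\}$ for a unique $a$, and it is glued to the same face of the other tetrahedron by $v\mapsto2a-v$. Put $\phi(t)=\sum_vvt_v\in\ZZ_5$ in the first tetrahedron and $\phi(t)=-\sum_vvt_v$ in the second. We use these formulas both for points and for subsimplices. The entries of a point add up to $5$, so $\phi$ is well defined on the points of $\tri$. Let $\tilde\phi$ be its lift to $\{-2,\dots,2\}$.

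Raise equation \eqref{eq:glue} at $p$ to the power $\tilde\phi(p)$, and multiply over all $p$. For $\phi(s)=0,\pm1,\pm2$, the exponents of $(\omega_s^{12},\omega_s^{13},\omega_s^{14})$ in the product are respectively
\[
(0,0,0),\qquad\pm(-3,2,2),\qquad\pm(-1,-1,4).
\]
There are equally many subsimplices with $\phi(s)=2$ and with $\phi(s)=-2$. Using \eqref{eq:sub}, we therefore find that $\Theta^5=1$ on $\SA^5(\tri)$, where
\[
\Theta(\omega)=\frac{\prod_{\phi(s)=-1}\omega_s^{12}\ \prod_{\phi(s)=2}\omega_s^{14}}{\prod_{\phi(s)=1}\omega_s^{12}\ \prod_{\phi(s)=-2}\omega_s^{14}}.
\]

Suppose that $\Theta$ were constant. Its exponent vector would then be an integer combination of those of \eqref{eq:sub} and \eqref{eq:glue}, say with coefficient $\psi_0(p)$ at the point $p$. For $\psi=\tilde\phi-5\psi_0$, the sums over the three pairs of opposite edges of each subsimplex would be equal. The one-parameter subgroup of $(S^1)^P$ generated by $\psi$ would then lie in the identity component of $H^0(D)$ in \eqref{eq:four}. As $M$ has one cusp, that component consists of the functions $t\mapsto\prod_v\varpi_{t_v}(h)$ with $h\in T$, which are symmetric in the entries of $t$. So $\psi$ would be symmetric. This is impossible, because $\psi\equiv\phi$ modulo $5$, while $\phi(4e_1+e_2)=1$ and $\phi(e_1+4e_2)=4$ in the first tetrahedron.

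Hence $\Theta$ is a non-trivial character of $\pi_0(\SA^5(\tri))\cong H^2(M;\ZZ_5)\cong\ZZ_5$. By Theorem~\ref{thm:main}, the representation defined by a solution $z$ of the $PGL(5,\CC)$ gluing equations on $\tri$ lifts to $SL(5,\CC)$ if and only if $\Theta(z/|z|)=1$.

%======================================================================
\begin{thebibliography}{99}

\bibitem{SnapPy} M. Culler, N. M. Dunfield, M. Goerner and J. R. Weeks, \emph{SnapPy, a computer program for studying the geometry and topology of 3-manifolds}.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem{GGZ} S. Garoufalidis, M. Goerner and C. K. Zickert, \emph{Gluing equations for $PGL(n,\CC)$-representations of 3-manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 565--622. Numbering as in arXiv:1207.6711.

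\bibitem{GTZ} S. Garoufalidis, D. P. Thurston and C. K. Zickert, \emph{The complex volume of $SL(n,\CC)$-representations of 3-manifolds}, Duke Math. J. \textbf{164} (2015), 2099--2160.

\bibitem{GZ} S. Garoufalidis and C. K. Zickert, \emph{The symplectic properties of the $PGL(n,\CC)$-gluing equations}, Quantum Topol. \textbf{7} (2016), 505--551. Numbering as in arXiv:1310.2497.

\bibitem{HKS} C. D. Hodgson, A. J. Kricker and R. M. Siejakowski, \emph{Circle-valued angle structures and obstruction theory}, arXiv:2303.04380.

\bibitem{Luo} F. Luo, \emph{Volume optimization, normal surfaces, and Thurston's equation on triangulated 3-manifolds}, J. Differential Geom. \textbf{93} (2013), 299--326.

\bibitem{MMMZ} S. Maloni, G. Martone, F. Mazzoli and T. Zhang, \emph{Topology of the space of $d$-pleated surfaces}, arXiv:2508.04813.

\bibitem{Mel} A. Mellit, \emph{Angle structures on 3-manifolds}, arXiv:2011.12279.

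\bibitem{Neu92} W. D. Neumann, \emph{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic 3-manifolds}, Topology '90, de Gruyter, Berlin, 1992, 243--271.

\bibitem{Neu04} W. D. Neumann, \emph{Extended Bloch group and the Cheeger--Chern--Simons class}, Geom. Topol. \textbf{8} (2004), 413--474.

\bibitem{Zic16} C. K. Zickert, \emph{Ptolemy coordinates, Dehn invariant and the $A$-polynomial}, arXiv:1405.0025.

\bibitem{Zic2} C. K. Zickert, \emph{Fock--Goncharov coordinates for rank two Lie groups}, arXiv:1605.08297.

\end{thebibliography}

\end{document}
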